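\documentclass[11pt]{article}
\usepackage[a4paper, total={5.9in, 9in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\OP}{\mathcal{O}_{\mathbb{P}}}
\newcommand{\dcov}{\mathrm{dcov}}
\newcommand{\dcor}{\mathrm{dcor}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Student intervals for quadratic functionals and for the distance correlation at every strength of dependence}
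\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The normal approximation for the distance correlation breaks down at and near independence, where the rate of convergence changes and the limit depends on infinitely many unknown eigenvalues. We construct an explicit confidence interval that is valid across this transition. It uses no resampling, no preliminary test and no consistent variance estimate, and its only critical value is a quantile of Student's distribution. Its basis is a finite sample theorem for independent Gaussian observations in a Hilbert space with unknown mean $\theta$ and unknown covariance. The interval covers $\|\theta\|^2$ with at least the nominal probability, and it agrees to first order with the Student interval built from the true influence function. At the usual levels its expected length is optimal at every mean and every covariance, up to a factor depending only on the level. For absolutely regular processes in metric spaces of negative type we obtain uniformly valid intervals for the distance correlation $\rho$, of the optimal order $\sqrt{\rho/n}+1/n$, and tests of $\rho\le\Delta$ whose level is controlled uniformly in $\Delta\ge0$.
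\end{abstract}

\section{Introduction}

The distance correlation of \citet{srb}, extended to metric spaces by \citet{lyons}, is one of the most widely used measures of association. Like the closely related kernel measures \citep{sejdinovic}, it has served mainly to test exact independence; see \citet{davis} for time series. \citet{dk} argued that one should instead ask how large it is. They constructed confidence intervals, and tests for
\begin{equation}\label{eq:hyp}
H_0:\dcor(X,Y)\le\Delta\quad\text{versus}\quad H_1:\dcor(X,Y)>\Delta ,
\end{equation}
by self-normalization \citep{shao,dkv}, which avoids both resampling and the estimation of a long-run variance. Their guarantees concern a fixed process for which the asymptotic variance $\tau^2$ of the estimator is positive. Under independence $\tau=0$, and the rate changes from $n^{-1/2}$ to $n^{-1}$. They show that the limit is then a weighted sum of squared Gaussian processes, whose unknown weights do not cancel from their ratio. One therefore has to know in advance that the dependence is not too weak, although its strength is the object of the inference.

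This difficulty is present for independent data as well, and for every parameter which is locally a squared norm. \citet[Section 2.1]{vw} describe it as an unsolved problem to find an interval with uniformly correct coverage whose length is of order $n^{-1/2}$ away from zero and of order $n^{-1}$ at zero. Their examples include the distance correlation, kernel correlations and kernel two-sample statistics, and their remedy is to widen the interval by a term of order $n^{-1/2}$.

Several other approaches address parts of the problem. Sample splitting gives pivotal tests of the single value zero; see \citet{kr} and \citet{skr} for independent data and \citet{gs} for time series. \citet{wornbard} adjoin the point zero to a Wald interval and propose a diagnostic for nearby values. Moment inequalities \citep{rvdv} and convex hulls of subsample estimates \citep{hulc} can adapt to the rate, but lengthen the interval by a constant factor in the regular case. Minimum distance methods \citep{am,bn} are uniformly valid for functions of a finite-dimensional parameter. They require a known or consistently estimated covariance matrix and, in general, enlarged or bootstrapped critical values. For $U$-statistics of exchangeable arrays, \citet{leminh} determines when normal critical values are uniformly valid, and otherwise switches to a conservative procedure.

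We show that the ordinary Student quantile is enough in all regimes, provided that the two endpoints are built in the right way. Our main result, Theorem~\ref{thm:student}, is an exact inequality for Gaussian observations in a Hilbert space. It gives an interval for the squared norm of the mean with at least the nominal coverage, for every mean and every covariance operator. The interval loses nothing to first order in the regular case. By Theorem~\ref{thm:optimal}, no valid interval is shorter by more than a constant factor at any parameter, even if the covariance is known. To our knowledge, no interval with these properties was available before.

The Gaussian theorem needs only a fixed number of observations, so it can be applied to block means of a time series, in the way \citet{im} use the $t$-test. Theorems~\ref{thm:dcor} and~\ref{thm:all} give uniformly valid intervals for the distance correlation under uniform versions of the moment and mixing conditions of \citet{dk}. This answers the question of \citet{vw} for the distance correlation, with correct coverage understood as coverage at least equal to the nominal one. The coverage is asymptotically exact when $\sqrt n\,\tau\to\infty$ and may be conservative otherwise.

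\section{Preliminaries}

\subsection{The distance correlation as a squared norm}

Let $(\mathcal X,d_{\mathcal X})$ and $(\mathcal Y,d_{\mathcal Y})$ be separable metric spaces of negative type. Let $(X,Y)$ be a random element of their product whose marginals are not constant and have finite first moments, and let $(X',Y')$ be an independent copy. Put
$$
a_X(x,x')=d_{\mathcal X}(x,x')-\E d_{\mathcal X}(x,X)-\E d_{\mathcal X}(x',X)+\E d_{\mathcal X}(X,X'),
$$
and define $a_Y$ likewise. In the convention of \citet{lyons},
$$
\dcov(X,Y)=\E[a_X(X,X')a_Y(Y,Y')],\quad
\dcor(X,Y)=\frac{\dcov(X,Y)}{\sqrt{\dcov(X,X)\,\dcov(Y,Y)}}.
$$
We write $\rho=\dcor(X,Y)\in[0,1]$, and $\dcor_n$ for its value at the empirical measure. Independence implies $\rho=0$, and the converse holds in spaces of strong negative type, such as separable Hilbert spaces.

Multiplying a metric by a constant changes neither $\rho$ nor any statistic below. When describing population quantities we therefore scale the metrics so that $\dcov(X,X)=\dcov(Y,Y)=1$.

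Negative type means that there is a map $\phi$ into a separable Hilbert space with $\|\phi(x)-\phi(x')\|^2=2d_{\mathcal X}(x,x')$. If $\phi$ is centred so that $\E\phi(X)=0$, then $a_X(x,x')=-\ip{\phi(x)}{\phi(x')}$. With the analogous map $\psi$ on $\mathcal Y$, this gives
$$
\rho=\|\theta\|^2,\qquad \theta=\E[\phi(X)\otimes\psi(Y)].
$$
The influence function of $\rho$ is $2f$, where
$$
f(x,y)=\E\Big[a_X(x,X)a_Y(y,Y)-\frac\rho2\big\{a_X(x,X)^2+a_Y(y,Y)^2\big\}\Big].
$$
It vanishes identically if $\rho=0$.

\subsection{Classes of absolutely regular processes}

Let $(X_t,Y_t)_{t\in\mathbb Z}$ be strictly stationary with marginal $(X,Y)$. Its mixing coefficient $\beta(h)$ is the total variation distance between the joint law of $(X_t,Y_t)_{t\le0}$ and $(X_t,Y_t)_{t\ge h}$ and the product of their laws. Fix $\varepsilon>0$, $p=4+\varepsilon$, $r>6+24/\varepsilon$ and $M<\infty$. We denote by $\cP$ the class of all such processes, on all pairs of spaces as above, for which
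\begin{equation}\label{eq:P}
\E d_{\mathcal X}(X,X')^p+\E d_{\mathcal Y}(Y,Y')^p\le M,\qquad \beta(h)\le Mh^{-r}\quad(h\ge1).
\end{equation}
Write $f_t=f(X_t,Y_t)$ and $u_t=\phi(X_t)\otimes\psi(Y_t)$. The linear and the quadratic part of the estimation error are governed by
$$
\tau^2=4\sum_{h\in\mathbb Z}\Cov(f_0,f_h)\qquad\text{and}\qquad
\nu=\Big\|\sum_{h\in\mathbb Z}\Cov(u_0,u_h)\Big\|_{\rm HS},
$$
where $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm. Let $\cP_0$ be the subclass of $\cP$ on which
\begin{equation}\label{eq:P0}
\|f_0\|_{L_p}+\rho\le M\tau,\qquad \tau+\nu\ge1/M.
\end{equation}
These conditions do not bound $\rho$ or $\tau$ away from zero. Each process in $\cP$ with $\tau>0$ belongs to $\cP_0$ once $M$ is large enough, and so does each process with $\rho=0<\nu$. For i.i.d.\ pairs with independent components, $\nu=1$. The bound on $\|f_0\|_{L_p}/\tau$ is the usual moment condition of uniform central limit theorems. Theorem~\ref{thm:all} dispenses with \eqref{eq:P0} altogether.

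\section{Student inference for quadratic functionals}

Fix a one-sided level $\alpha\in(0,1/2)$ and an integer $K\ge k+2$, where $k=\lceil1+2\log_2(1/\alpha)\rceil$. For instance, $K=20$ is admissible for all $\alpha\ge0.005$. Put
$$
m=K-2,\qquad c=t_{m,1-\alpha}/\sqrt m,
$$
where $t_{m,1-\alpha}$ is the $(1-\alpha)$-quantile of Student's distribution with $m$ degrees of freedom. Fix orthogonal vectors $e_0,e_*,e_1,\dots,e_m\in\R^K$ of length $K^{-1/2}$, with $e_0=(1,\dots,1)^\top/K$. For a symmetric $K\times K$ matrix $H$ let
$$
G_{ij}=e_i^\top He_j\quad(i,j\in\{0,*,1,\dots,m\}),\qquad G^{[l]}=(G_{ij})_{1\le i,j\le l}.
$$
Our confidence bounds are
\begin{align}
L(H)&=G_{00}-G_{**}-2c\Big\{\sum_{j=1}^m(G_{0j}+G_{*j})^2\Big\}^{1/2},\label{eq:L}\\
U(H)&=G_{00}+2c\Big\{\sum_{j=1}^mG_{0j}^2\Big\}^{1/2}+c^2\lambda_{\max}(G^{[m]})-(1+c^2)\lambda_{\min}(G^{[k]}).\label{eq:U}
\end{align}
Both are Lipschitz functions of $H$. Neither changes when a multiple of the identity matrix is added to $H$.

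The basic example is $H_{ij}=\ip{\xi_i}{\xi_j}$, where $\xi_1,\dots,\xi_K$ are independent $\mathcal N(\theta,\Sigma)$ vectors in a separable Hilbert space $\cH$. If $K$ is even and $e_*=(1,\dots,1,-1,\dots,-1)^\top/K$, then $G_{00}-G_{**}$ is the inner product of the two half-sample means. The last term of \eqref{eq:L} Studentizes it along the first of these means. In \eqref{eq:U} the largest eigenvalue accounts for the curvature of the squared norm, and the smallest one removes the bias. On the real line, $\sqrt{U(H)}$ is the largest absolute value in a Student interval for $\theta$.

For the distance correlation we need the slightly more general model
\begin{equation}\label{eq:model}
H_{ij}=\rho+\ell_i+\ell_j+\ip{Z_i}{Z_j},\qquad 1\le i,j\le K,
\end{equation}
where $\rho\in\R$ and the $(\ell_i,Z_i)$ are i.i.d.\ centred Gaussian vectors in $\R\times\cH$ with an arbitrary covariance. The basic example has $\rho=\|\theta\|^2$, $Z_i=\xi_i-\theta$ and $\ell_i=\ip\theta{Z_i}$. The two scales of the problem are
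$$
\sigma=\{\mathrm{Var}(\ell_1)/K\}^{1/2},\qquad \kappa=\|\Cov(Z_1)\|_{\rm HS}/K .
$$
If the quadratic term in \eqref{eq:model} were absent, the two bounds would be
$$
L^\circ,\,U^\circ=\rho+2e_0^\top\ell\mp2c\Big\{\sum_{j=1}^m(e_j^\top\ell)^2\Big\}^{1/2}.
$$
These are the exact Student bounds, with $m$ degrees of freedom, for the mean of the unobservable variables $\rho+2\ell_i$. Below, $C_\alpha$ denotes constants that depend only on $\alpha$.

\begin{theorem}\label{thm:student}
In the model \eqref{eq:model}, for every $\rho$ and every covariance,
\begin{equation}\label{eq:cover}
\P\big(L(H)>\rho\big)\le\alpha\qquad\text{and}\qquad\P\big(U(H)<\rho\big)\le\alpha.
\end{equation}
Moreover,
\begin{equation}\label{eq:oracle}
\E|L(H)-L^\circ|+\E|U(H)-U^\circ|\le C_\alpha\,\kappa.
\end{equation}
In particular, $[L(H),U(H)]$ has coverage at least $1-2\alpha$ and expected length at most $4t_{m,1-\alpha}\,\sigma+C_\alpha\kappa$. Both probabilities in \eqref{eq:cover} tend to $\alpha$ as $\kappa/\sigma\to0$ with $K$ fixed.
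\end{theorem}

The last statement shows that the quantile cannot be lowered. Note that \eqref{eq:oracle} involves the Hilbert--Schmidt norm of the covariance. The bias of the plug-in estimator $G_{00}$ is given by the trace, which can be larger by an arbitrary factor. The next result shows that neither $\sigma$ nor $\kappa$ can be removed from the length, at any parameter.

\begin{theorem}\label{thm:optimal}
In the basic example fix $\Sigma$. Let $I$ be a random interval, which may depend on $\Sigma$, such that $\P_\theta(\|\theta\|^2\in I)\ge0.9$ for all $\theta\in\cH$. Then, at every $\theta$,
$$
\E_\theta[\mathrm{length}(I)]\ge(\sigma+\kappa)/14 .
$$
\end{theorem}

Exact coverage extends to all quadratic functionals, for example products of means or differences of squared norms. Let $q(\theta)=\ip\theta{A\theta}+2\ip a\theta$, where $A=A_+-A_-$ with bounded positive semidefinite operators $A_\pm$. Form $G$ from the matrix with entries $\ip{\xi_i}{A\xi_j}+\ip a{\xi_i+\xi_j}$, and $G^\pm$ from the matrices with entries $\ip{\xi_i}{A_\pm\xi_j}$.

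\begin{corollary}\label{cor:indef}
For all $\theta$ and $\Sigma$, with probability at least $1-\alpha$,
$$
q(\theta)\ge G_{00}-G^+_{**}-2c\Big\{\sum_{j=1}^m(G_{0j}+G^+_{*j})^2\Big\}^{1/2}-c^2\lambda_{\max}\big((G^-)^{[m]}\big).
$$
An upper bound is obtained by applying this to $-q$.
\end{corollary}

\section{Uniform inference for the distance correlation}

Suppose that we observe $(X_t,Y_t)$ for $1\le t\le n$. We keep $K$ fixed and, discarding fewer than $K$ observations, assume that $n=KN$. Divide $\{1,\dots,n\}$ into consecutive blocks $I_1,\dots,I_K$ of length $N$. Let $\hat a^X_{st}$ be the entries of the distance matrix $(d_{\mathcal X}(X_s,X_t))_{s,t\le n}$ after subtracting row and column means and adding the grand mean, and define $\hat a^Y_{st}$ likewise. We form the matrix of blockwise distance correlations
$$
(H_n)_{ij}=\frac{\sum\hat a^X_{st}\,\hat a^Y_{st}}{\big\{\sum(\hat a^X_{st})^2\,\sum(\hat a^Y_{st})^2\big\}^{1/2}},
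$$
where all sums run over $s\in I_i$ and $t\in I_j$, and $0/0=0$. The proposed interval has the endpoints
$$
L_n=L(H_n),\qquad U_n=U(H_n).
$$
Like $\dcor_n$ itself, it is computed from the distances in $\mathcal O(n^2)$ operations. Put
$$
s_n=\frac\tau{\sqrt n}+\frac\nu n,\qquad \bar s_n=\sqrt{\frac\rho n}+\frac1n .
$$
We shall see that $s_n$ is at most a constant multiple of $\bar s_n$ on $\cP$.

\begin{theorem}\label{thm:dcor}
\begin{enumerate}[(a)]
\item Both bounds are uniformly valid on $\cP_0$, that is,
$$
\limsup_{n\to\infty}\sup_{\cP_0}\P(L_n>\rho)\le\alpha,\qquad
\limsup_{n\to\infty}\sup_{\cP_0}\P(U_n<\rho)\le\alpha .
$$
\item For every $x>0$,
$$
\limsup_{n\to\infty}\sup_{\cP_0}\P\big(|L_n-\rho|+|U_n-\rho|>xs_n\big)\le C_\alpha/x.
$$
\item Along every sequence in $\cP_0$ with $\sqrt n\,\tau\to\infty$,
$$
\frac{\sqrt n}\tau\,(L_n-\rho,\;U_n-\rho)\xrightarrow{\ \mathcal D\ }(g-c\chi_m,\;g+c\chi_m),
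$$
where $g$ is standard normal and $\chi_m^2$ is an independent chi-square variable with $m$ degrees of freedom. Both error probabilities then tend to $\alpha$.
\end{enumerate}
\end{theorem}

For $K=20$ and a two-sided level of $95\%$, the limiting interval in (c) is on average about $6\%$ longer than the normal interval with known $\tau$.

The conditions \eqref{eq:P0} exclude, for example, processes with $\tau=0<\rho$. These are covered after an enlargement of smaller order than $\bar s_n$. Let
$$
\delta_n=n^{-1/20}\big(\sqrt{\dcor_n/n}+1/n\big).
$$

\begin{theorem}\label{thm:all}
Under the moment and mixing conditions \eqref{eq:P} alone,
$$
\limsup_{n\to\infty}\sup_{\cP}\P(L_n-\delta_n>\rho)\le\alpha,\qquad
\limsup_{n\to\infty}\sup_{\cP}\P(U_n+\delta_n<\rho)\le\alpha .
$$
Uniformly on $\cP$, we have $|L_n-\rho|+|U_n-\rho|=\OP(\bar s_n)$ and $\delta_n=\OP(n^{-1/20}\bar s_n)$. In particular, for a fixed process with $\tau>0$ the enlargement does not change the limit in Theorem~\ref{thm:dcor}(c).
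\end{theorem}

\begin{remark}
We reject the null hypothesis in \eqref{eq:hyp} if $L_n>\Delta$. By Theorem~\ref{thm:dcor} this test has asymptotic level $\alpha$ uniformly in the process and in $\Delta\ge0$, and its power tends to one whenever $(\rho-\Delta)/s_n\to\infty$. The number $\max\{L_n,0\}$ is a uniformly valid counterpart of the data-driven threshold $\hat\Delta_\alpha$ of \citet{dk}. Likewise, the hypothesis $\rho\ge\Delta$ is rejected if $U_n<\Delta$. Under independence this establishes $\rho<\Delta_n$ with probability tending to one as soon as $n\Delta_n\to\infty$.
\end{remark}

The same method applies to any squared norm of a mean. This includes the one-sample problem for functional time series in \citet{dkv} and, through a feature map, the kernel discrepancy between the two marginals of a paired series.

\begin{corollary}\label{cor:hilbert}
Let $(u_t)$ be a strictly stationary $\cH$-valued process with mean $\theta$. Put $\rho=\|\theta\|^2$ and $f_t=\ip\theta{u_t-\theta}$, and let $H_n$ be the Gram matrix of the $K$ block means. Then Theorem~\ref{thm:dcor} holds for the class defined by
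$$
\E\|u_0-\theta\|^p\le M,\quad\beta(h)\le Mh^{-r},\quad\|f_0\|_{L_p}\le M\tau,\quad\tau+\nu\ge1/M.
$$
\end{corollary}

\section{Behaviour At and Near Independence}

With $G$ formed from $H_n$, the rule $L_n>\Delta$ can be written as $T_n(\Delta)>t_{m,1-\alpha}$, where
$$
T_n(\Delta)=\frac{G_{00}-G_{**}-\Delta}{2\big\{m^{-1}\sum_{j=1}^m(G_{0j}+G_{*j})^2\big\}^{1/2}}.
$$
Unlike the ratio of \citet{dk}, this statistic has a pivotal limit under independence.

\begin{proposition}\label{prop:null}
Along every sequence in $\cP_0$ with $\rho=0$, the law of $\sqrt2\,T_n(0)$ converges to Student's distribution with $m$ degrees of freedom.
\end{proposition}

For $\Delta=0$ the critical value may therefore be divided by $\sqrt2$, which gives an asymptotically exact test of independence. The statistic $T_n(0)$ is a cross statistic in the sense of \citet{kr}, and Proposition~\ref{prop:null} is a block version of results of \citet{gs}. The new point is the transition in which $\tau$ is of order $n^{-1/2}$. There the limit of $T_n(\rho)$ depends on the eigenvalues of the long-run covariance and on the local parameter $\sqrt n\,\theta$, which cannot be estimated consistently. Theorem~\ref{thm:student} says that the upper tail of each of these limits is bounded by Student's.

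The order $\bar s_n$ cannot be improved anywhere in this range, even for i.i.d.\ data.

\begin{proposition}\label{prop:rate}
Let $M$ be sufficiently large, and let $J_n$ be random intervals with $\liminf_n\inf_{\cP_0}\P(\rho\in J_n)\ge0.9$. For every sequence $\rho_n\in[0,1/4]$ there are i.i.d.\ processes in $\cP_0$ with distance correlation $\rho_n$ along which
$$
\liminf_{n\to\infty}\P\big(\mathrm{length}(J_n)\ge\bar s_n/4\big)\ge0.4 .
$$
\end{proposition}

\section{Conclusions}

The degeneracy of the distance correlation at independence does not force a choice between validity, efficiency and critical values free of nuisance parameters. One interval, calibrated by Student's distribution, has all three properties. The underlying inequality concerns Gaussian vectors only. It can be used for other parameters whenever block estimates admit an expansion of the form \eqref{eq:model}.

Some limitations remain. Near independence the interval is in general conservative, and we have not optimized the constant $C_\alpha$. The results for time series are asymptotic, and their accuracy in small samples has not been studied here. Long-range dependence is not covered, because the block means are then no longer asymptotically independent. Neither are functionals with nonparametric nuisance parameters, such as the variable importance measures of \citet{vw}.

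\section{Proofs}

We write $|\cdot|$ for the Euclidean norm, $\Phi$ and $\varphi$ for the standard normal distribution function and density, and $\succeq$ for ``stochastically at least as large as''.

\subsection{Preliminaries and Proofs of Theorem \ref{thm:student} and Corollary \ref{cor:indef}}

The rotated vectors $\sum_i(e_j)_i(\ell_i,Z_i)$, $j\in\{0,*,1,\dots,m\}$, are i.i.d., and their covariance is that of $(\ell_1,Z_1)$ divided by $K$. Expand their second components in eigenvectors of the covariance, and use one further coordinate for the part of the first component which is independent of the second. This gives, for $i,j\neq0$,
\begin{equation}\label{eq:canon}
G_{00}=\rho+2\ip b{\gamma_0}+\ip{\gamma_0}{\Lambda\gamma_0},\quad
G_{0j}=\ip{b+\Lambda\gamma_0}{\gamma_j},\quad
G_{ij}=\ip{\gamma_i}{\Lambda\gamma_j}.
\end{equation}
Here the $\gamma_j$ are independent sequences of i.i.d.\ standard normal variables, $\Lambda$ is diagonal with nonnegative summable entries, $|b|=\sigma$ and $\|\Lambda\|_{\rm HS}=\kappa$.

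If we keep the first $D$ coordinates and add $D^{-2}$ to each diagonal entry of $\Lambda$, the resulting matrices converge to $G$ in $L_1$ as $D\to\infty$, and $\sigma$ and $\kappa$ converge as well. All events which we bound from above are defined by strict inequalities between continuous functions. By the portmanteau theorem we may therefore assume in this subsection that $\gamma_j\in\R^D$ and, where needed, that $\Lambda$ is positive definite.

The following lemma is the key to the lower confidence bound.

\begin{lemma}\label{lem:reflect}
Let $A$ be symmetric and positive definite, let $b\in\R^D$, let $x$ be standard normal in $\R^D$, and put $S=\ip bx/|b+Ax|$. Then for every $s>0$,
\begin{equation}\label{eq:two}
\P(S>s)\le1-\Phi(s)\qquad\text{and}\qquad\P(S>s)\le\P(S<-s).
\end{equation}
If $g$ is an independent standard normal variable, then $\P(S+g>w)\le1-\Phi(w/\sqrt2)$ for every $w\ge0$.
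\end{lemma}

\begin{proof}
The sets $C_\pm=\{z:\pm\ip bz>s|b+Az|\}$ are open, convex and disjoint, and $\P(\pm S>s)=\P(x\in C_\pm)$. For \eqref{eq:two} we may assume that $C_+$ is not empty. Every $z\in C_+$ satisfies
$$
s|b+Az|<\ip bz\le\ip{b+Az}z\le|b+Az|\,|z|,
$$
and so $|z|>s$. Being convex, $C_+$ lies in a half-space at distance $s$ from the origin. This is the first inequality.

For the second we show that $C_+$ and $C_-$ are mirror images, with the origin on the side of $C_-$. Put $B=bb^\top-s^2A^2$. Then $C_+\cup C_-=\{Q>0\}$, where
$$
Q(z)=\ip bz^2-s^2|b+Az|^2=\ip z{Bz}-2s^2\ip{Ab}z-s^2|b|^2 .
$$
If $z\in C_+$ and $z'=z+A^{-1}b$, then $\ip b{z'}\ge\ip bz>s|Az'|$, so that $\ip{z'}{Bz'}>0$. Hence $B$ has an eigenvalue $\mu>0$. Choose a corresponding unit eigenvector $v$ with $\ip bv\ge0$. From $\ip v{Bv}>0$ we get $\ip bv>s|Av|$. The eigenvalue equation reads $(\mu I+s^2A^2)v=\ip bv\,b$, and therefore
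$$
\ip{Ab}v=\ip bv\,\ip b{A(\mu I+s^2A^2)^{-1}b}\ge0 .
$$

Fix $z\perp v$ and consider the line $z+hv$, $h\in\R$. Since $\ip bv>s|Av|$, its points lie in $C_+$ for all large $h$ and in $C_-$ for all large $-h$. By convexity it meets these sets in half-lines $(h_+,\infty)$ and $(-\infty,h_-)$. Their endpoints are the roots of
$$
Q(z+hv)=\mu h^2-2s^2\ip{Ab}v\,h+Q(z).
$$
Thus $h_++h_-\ge0$, which means that $1-\Phi(h_+)\le\Phi(h_-)$. Integrating over $z$ gives the second inequality in \eqref{eq:two}.

Finally, Fubini's theorem yields
$$
\P(S+g>w)=\Phi(-w)+\int_0^\infty\big\{\varphi(s-w)\P(S>s)-\varphi(s+w)\P(S<-s)\big\}\,\mathrm ds.
$$
We have $\varphi(s-w)\ge\varphi(s+w)$ for $s,w\ge0$. Using the second inequality in \eqref{eq:two} and then the first, we bound the integrand by $\{\varphi(s-w)-\varphi(s+w)\}\{1-\Phi(s)\}$. This is its value when $S$ is standard normal, and in that case the left-hand side equals $1-\Phi(w/\sqrt2)$.
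\end{proof}

Two further lemmas deal with the upper confidence bound.

\begin{lemma}\label{lem:upper}
In \eqref{eq:canon} let $\Lambda$ be positive semidefinite. Then
$$
U(H)-\rho\succeq2\sigma T+\Xi R,
$$
where $T$, $R$ and $\Xi\ge0$ are independent, $T$ is distributed as $g+c\chi_m$, and $R=1-2\omega_1^2$ for a uniform point $\omega$ on the unit sphere of $\R^k$.
\end{lemma}

\begin{proof}
Write $b=\sigma e$ with a unit vector $e$. If $b=0$, we append a coordinate on which $\Lambda$ vanishes and let $e$ be its direction. Decompose $\gamma_j=g_je+\gamma_j^\perp$, and put
$$
\chi_m=|(g_1,\dots,g_m)|,\qquad v=(g_1,\dots,g_m)/\chi_m,\qquad T=g_0+c\chi_m .
$$
Choose, measurably in $v$, orthonormal vectors $v^{(1)},\dots,v^{(k-1)}\in\R^k\times\{0\}^{m-k}$ that are orthogonal to $v$. Define
$$
\zeta_0=\frac{\gamma_0^\perp+c\sum_jv_j\gamma_j^\perp}{\sqrt{1+c^2}},\qquad
\zeta_i=\sum_jv^{(i)}_j\gamma_j=\sum_jv_j^{(i)}\gamma_j^\perp\quad(1\le i<k).
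$$
Given $g_0,\dots,g_m$, these are independent standard normal vectors in $e^\perp$. In particular they are independent of $T$. Let $W=(\ip{\zeta_i}{\Lambda\zeta_j})_{0\le i,j<k}$, and let $W'$ be its submatrix without the index $0$. Since $W'$ is a compression of $G^{[k]}$, we have $\lambda_{\min}(G^{[k]})\le\lambda_{\min}(W')$.

In \eqref{eq:U} bound the square root from below by $\sum_jv_jG_{0j}$ and the largest eigenvalue by $v^\top G^{[m]}v$. With $\eta=\gamma_0+c\sum_jv_j\gamma_j=Te+\sqrt{1+c^2}\,\zeta_0$, we obtain
$$
U(H)-\rho\ge2\sigma T+\ip\eta{\Lambda\eta}-(1+c^2)\lambda_{\min}(W').
$$
By the inequality of \citet{anderson}, shifting a centred Gaussian vector cannot increase the probability of a closed symmetric convex set. Conditionally on $T,\zeta_1,\dots,\zeta_{k-1}$, this gives $\ip\eta{\Lambda\eta}\succeq(1+c^2)W_{00}$. Hence
$$
U(H)-\rho\succeq2\sigma T+(1+c^2)\{W_{00}-\lambda_{\min}(W')\}.
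$$

The law of $W$ is invariant under orthogonal conjugation. We may thus take $W=O^\top\mathrm{diag}(\mu_1,\dots,\mu_k)O$, where $\mu_1\le\dots\le\mu_k$ and $O$ is an independent Haar orthogonal matrix. If $\omega$ is the first column of $O$, then $W_{00}=\sum_i\mu_i\omega_i^2$, and $\lambda_{\min}(W')$ is the minimum of $\sum_i\mu_iz_i^2$ over unit vectors $z\perp\omega$. Write $\omega=(\omega_1,\sqrt{1-\omega_1^2}\,\omega')$, where $\omega'=(\omega_2',\dots,\omega_k')$ is uniform on its sphere and independent of $\omega_1$. The choice $z=(\sqrt{1-\omega_1^2},-\omega_1\omega')$ shows that
$$
W_{00}-\lambda_{\min}(W')\ge(1-2\omega_1^2)\sum_{i=2}^k(\mu_i-\mu_1)\,\omega_i'^{\,2}.
$$
This proves the claim with
\begin{equation}\label{eq:Xi}
\Xi=(1+c^2)\sum_{i=2}^k(\mu_i-\mu_1)\,\omega_i'^{\,2}.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:sum}
For $T$ and $R$ as in Lemma~\ref{lem:upper} and all $a,a'\ge0$, we have $\P(aT+a'R<0)\le\alpha$.
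\end{lemma}

\begin{proof}
By the choice of $c$, $\P(T<0)=\alpha$. Since $\P(g^2>y)\le e^{-y/2}$, the choice of $k$ gives
$$
\alpha':=\P(R<0)=\P(g^2>\chi^2_{k-1})\le2^{-(k-1)/2}\le\alpha .
$$
This settles the case $a=0$, so assume that $a=1$. The density of $T$ is $\varphi(y)\,\E\exp(yc\chi_m-c^2\chi_m^2/2)$. The density of $R$ is proportional to $(1-y)^{-1/2}(1+y)^{(k-3)/2}$ on $(-1,1)$. For both, the ratio of the values at $y$ and $-y$ increases in $y>0$.

Let $T_\pm$ have the law of $|T|$ given $\pm T>0$, define $R_\pm$ likewise, and take these variables independent. The monotone ratios imply $T_+\succeq T_-$ and $R_+\succeq R_-$. Hence
$$
\P(T+a'R<0)-\alpha=(1-\alpha)\alpha'\,\P(T_+<a'R_-)-\alpha(1-\alpha')\,\P(T_-<a'R_+)\le0.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:student}]
The vectors $x=(\gamma_0+\gamma_*)/\sqrt2$ and $y=(\gamma_0-\gamma_*)/\sqrt2$ are independent and standard normal. With $d=b+\sqrt2\Lambda x$, \eqref{eq:canon} gives
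\begin{equation}\label{eq:split}
G_{00}-G_{**}-\rho=\sqrt2\,\{\ip bx+\ip dy\},\qquad G_{0j}+G_{*j}=\ip d{\gamma_j}\quad(1\le j\le m).
\end{equation}
Given $x$, the variables $\ip dy/|d|$ and $\ip d{\gamma_j}/|d|$ are i.i.d.\ standard normal. Therefore
$$
L(H)-\rho=\sqrt2\,|d|\,\big(S+g-\sqrt2\,c\chi_m\big),
$$
where $S=\ip bx/|d|$, $g$ and $\chi_m$ are independent. Lemma~\ref{lem:reflect} with $A=\sqrt2\Lambda$, applied conditionally on $\chi_m$, yields
$$
\P(L(H)>\rho)\le\E[1-\Phi(c\chi_m)]=\alpha.
$$
The second inequality in \eqref{eq:cover} follows from Lemmas~\ref{lem:upper} and~\ref{lem:sum} by conditioning on $\Xi$.

For \eqref{eq:oracle} let $Q_{ij}=\ip{\gamma_i}{\Lambda\gamma_j}-\mathbf 1\{i=j\}\,\mathrm{tr}\,\Lambda$, so that $\E Q_{ij}^2\le2\kappa^2$. The trace cancels from \eqref{eq:L} and \eqref{eq:U}, and so
\begin{align*}
|L(H)-L^\circ|&\le|Q_{00}|+|Q_{**}|+2c\,|(Q_{0j}+Q_{*j})_{1\le j\le m}|,\\
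|U(H)-U^\circ|&\le|Q_{00}|+2c\,|(Q_{0j})_{1\le j\le m}|+c^2\|Q^{[m]}\|_{\rm HS}+(1+c^2)\|Q^{[k]}\|_{\rm HS}.
\end{align*}
Since $c^2m=t_{m,1-\alpha}^2\le t_{k,1-\alpha}^2$, the expectations are at most $C_\alpha\kappa$. The remaining claims follow because $(L^\circ-\rho,U^\circ-\rho)$ is distributed as $2\sigma(g-c\chi_m,g+c\chi_m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indef}]
Put $\ell_i=\ip{A\theta+a}{\xi_i-\theta}$ and $Z_i^\pm=A_\pm^{1/2}(\xi_i-\theta)$. The matrix defining $G$ has the entries $\tilde H_{ij}-\ip{Z_i^-}{Z_j^-}$, where $\tilde H_{ij}=q(\theta)+\ell_i+\ell_j+\ip{Z_i^+}{Z_j^+}$ is of the form \eqref{eq:model}. Let $z$ be the norm of the mean of the $Z_i^-$, and let $\lambda=\lambda_{\max}((G^-)^{[m]})$. The $Z_i^-$ contribute $-z^2$ to $G_{00}$, and a vector of length at most $z\sqrt\lambda$ to $(G_{0j})_{1\le j\le m}$. The proposed bound is therefore at most
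$$
L(\tilde H)-z^2+2cz\sqrt\lambda-c^2\lambda\le L(\tilde H),
$$
and Theorem~\ref{thm:student} applies.
\end{proof}

For time series we need to know that \eqref{eq:cover} is stable under small perturbations.

\begin{lemma}\label{lem:margin}
Fix $\alpha$ and $K$. Uniformly over all models \eqref{eq:model}, as $\epsilon\downarrow0$,
$$
\P\big(L(H)>\rho-\epsilon(\sigma+\kappa)\big)\le\alpha+o(1),\qquad
\P\big(U(H)<\rho+\epsilon(\sigma+\kappa)\big)\le\alpha+o(1).
$$
\end{lemma}

\begin{proof}
The case $\sigma+\kappa=0$ is trivial, so by homogeneity let $\sigma+\kappa=1$. If $V=\sum_i(b_i+a_ix_i)^2$ with i.i.d.\ standard normal $x_i$, then for $h>0$,
$$
\E e^{-hV/2}=\prod_i(1+ha_i^2)^{-1/2}\exp\Big(-\frac{hb_i^2}{2(1+ha_i^2)}\Big)\le\prod_i\{1+h(a_i^2+b_i^2)\}^{-1/2}.
$$
The last product is at most $(1+h\,\E V)^{-1/2}$. If $\E V>0$, the choice $h=1/(\epsilon\,\E V)$ gives
\begin{equation}\label{eq:ball}
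\P(V\le\epsilon\,\E V)\le2\sqrt\epsilon .
\end{equation}
By \eqref{eq:split}, given $x,\gamma_1,\dots,\gamma_m$, the variable $L(H)$ is normal with variance $2|d|^2$. Since $2\E|d|^2=2\sigma^2+4\kappa^2\ge1$, we get $\P(\rho-\epsilon<L(H)\le\rho)\le3\sqrt\epsilon$ from \eqref{eq:ball}. This proves the first claim.

If $\sigma\ge\sqrt\epsilon$, the second claim follows from Lemmas~\ref{lem:upper} and~\ref{lem:sum}, because the density of $2\sigma T$ is at most $\epsilon^{-1/2}$. Otherwise let $U'$ be the value of $U$ with $b$ replaced by $0$. Then $\E|U(H)-U'|\le C_\alpha\sqrt\epsilon$, and $\kappa\ge1/2$ for small $\epsilon$. Lemma~\ref{lem:upper} gives $U'-\rho\succeq\Xi R$, and $\P(\Xi R<0)\le\alpha$. It remains to show that $|\Xi R|$ is bounded away from zero in probability, uniformly in $\Lambda$.

Since $\mu_k-\mu_1\ge2|W_{01}|$, \eqref{eq:Xi} shows that $|\Xi R|\ge2|W_{01}|\,\omega_k'^{\,2}\,|R|$. The laws of the last two factors are fixed and have no atom at zero. As $\Lambda e=0$ in the case $b=0$, the variable $W_{01}$ is conditionally normal with variance $|\Lambda\zeta_0|^2$, whose mean is $\kappa^2\ge1/4$. Another application of \eqref{eq:ball} completes the proof.
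\end{proof}

\subsection{Proofs of Theorem \ref{thm:optimal} and Proposition \ref{prop:rate}}

We use two-point comparisons and the random sign prior of signal detection theory; see \citet{llm} for its form under unequal variances. Recall that the total variation distance is at most half the square root of the $\chi^2$-divergence.

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Let $\lambda_i$ and $v_i$ be the positive eigenvalues and the eigenvectors of $\Sigma'=\Sigma/K$. Then $\sigma^2=\ip\theta{\Sigma'\theta}$ and $\kappa^2=\sum_i\lambda_i^2$.

If $\sigma>0$, put $\theta'=\theta+\Sigma'\theta/\sigma$. Then $\|\theta'\|^2\ge\|\theta\|^2+2\sigma$, and the two laws of the sample are at total variation distance $2\Phi(1/2)-1<0.4$. Under $\P_\theta$ the interval contains both $\|\theta\|^2$ and $\|\theta'\|^2$ with probability at least $0.4$. Its expected length is thus at least $0.8\sigma$.

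If $\kappa>0$, let $\delta=(2\kappa)^{-1/2}\sum_i\epsilon_i\lambda_iv_i$ with independent symmetric signs $\epsilon_i$. The mixture of the laws $\P_{\theta+\delta}$ has $\chi^2$-divergence
$$
\prod_i\cosh\Big(\frac{\lambda_i}{2\kappa}\Big)-1\le e^{1/8}-1
$$
from $\P_\theta$, and hence total variation distance less than $0.19$. We have $\|\delta\|^2=\kappa/2$, and $\ip\theta\delta\ge0$ with probability at least $1/2$. Under the mixture, $I$ therefore meets $[\|\theta\|^2+\kappa/2,\infty)$ with probability at least $0.45$. Under $\P_\theta$ it does so, and also contains $\|\theta\|^2$, with probability at least $0.16$. Its expected length is thus at least $0.08\kappa$.

Finally, $\max\{0.8\sigma,0.08\kappa\}\ge(\sigma+\kappa)/14$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
On $\{-1,1\}^2$ let $\P(X=x,Y=y)=(1+\vartheta xy)/4$. Then $\phi(x)=x$, $\psi(y)=y$ and
$$
\rho=\vartheta^2,\qquad f(x,y)=\vartheta(xy-\vartheta),\qquad\tau=2\vartheta\sqrt{1-\vartheta^2},\qquad\nu=1-\vartheta^2.
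$$
For large $M$, the i.i.d.\ processes with $0\le\vartheta\le3/4$ all belong to $\cP_0$. Compare $\vartheta=\sqrt{\rho_n}$ with $\vartheta'=\vartheta+1/(2\sqrt n)$. The $\chi^2$-divergence for one observation is $(\vartheta'-\vartheta)^2/(1-\vartheta^2)\le1/(3n)$. The samples are thus at total variation distance at most $\frac12(e^{1/3}-1)^{1/2}<0.4$. Since $\vartheta'^2-\vartheta^2\ge\bar s_n/4$, the claim follows as above.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:dcor} and \ref{thm:all}, Corollary \ref{cor:hilbert} and Proposition \ref{prop:null}}

In this subsection, constants $C$ depend only on $\varepsilon$, $r$, $M$, $K$ and $\alpha$, and the symbol $\OP$ is uniform over the class under consideration.

We use the coupling lemma of \citet{berbee}. It states that, for random elements $\xi$ and $\xi'$ of Polish spaces, there is on an enlarged probability space a copy of $\xi'$ which is independent of $\xi$ and differs from $\xi'$ with probability equal to the $\beta$-coefficient of the pair.

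Let $V_t$ be a fixed function of $(X_t,Y_t)$ with values in a separable Hilbert space, such that $\E V_0=0$ and $\E\|V_0\|^p\le C$. Then, for every finite index set $I$,
\begin{equation}\label{eq:mom}
\|\Cov(V_0,V_h)\|_{\rm tr}\le\frac C{(1+|h|)^{6}},\qquad
\E\Big\|\sum_{t\in I}V_t\Big\|^4\le C\,(\#I)^2,
\end{equation}
where $\|\cdot\|_{\rm tr}$ is the trace norm. Indeed, \eqref{eq:P} gives $\beta(h)^{1-4/p}\le Ch^{-6}$. The first bound follows by replacing $V_h$ with its coupled copy and using H\"older's inequality. For the second, order the four indices in $\E\ip{V_{t_1}}{V_{t_2}}\ip{V_{t_3}}{V_{t_4}}$, and let $h$ be the larger of the first and the last gap. Replacing the corresponding outer variable by its coupled copy makes the expectation zero, so the term is at most $C(1+h)^{-6}$. There are at most $C(1+h)(\#I)^2$ terms with a given $h$.

The next lemma is a Gaussian approximation for the inner products of block sums. Its constant does not depend on the space or on the decay of eigenvalues.

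\begin{lemma}\label{lem:coupling}
Let $V_t$ be as above, with values in $\R\times\cH$. Put $S_j=N^{-1/2}\sum_{t\in I_j}V_t$, and let $\Gamma_1,\dots,\Gamma_K$ be i.i.d.\ centred Gaussian with covariance $\Omega=\sum_h\Cov(V_0,V_h)$. For $v_j=(v_j',v_j'')\in\R\times\cH$ define
$$
F(v_1,\dots,v_K)=\big((v_i')_i,\,(\ip{v_i''}{v_j''})_{i,j}\big)\in\R^{K+K^2}.
$$
Then the Prokhorov distance between the laws of $F(S_1,\dots,S_K)$ and $F(\Gamma_1,\dots,\Gamma_K)$ is at most $Cn^{-1/16}$.
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Note that $|F(v)-F(w)|\le C\|v-w\|(1+\|v\|+\|w\|)$, and that the Prokhorov distance is at most the square root of the $L_1$-distance in any coupling.

Let $q=\lfloor N^{1/2}\rfloor$, $h=\lceil N^{1/8}\rceil$ and $J=\lfloor N/(q+h)\rfloor$. In each block select $J$ runs of length $q$, each followed by a gap of length $h$. Let $\zeta_{ji}$ be the sum of the $V_t$ over the $i$-th run of block $j$, divided by $\sqrt q$. At most $CN^{5/8}$ indices are omitted, so \eqref{eq:mom} gives
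$$
\E\Big\|S_j-J^{-1/2}\sum_{i=1}^J\zeta_{ji}\Big\|^2\le CN^{-3/8}.
$$
Passing to these sums changes the law of $F$ by at most $CN^{-3/32}$ in Prokhorov distance. By repeated use of Berbee's lemma, the $\zeta_{ji}$ may be replaced by independent copies outside an event of probability $KJ\beta(h)\le CN^{-1/4}$. By \eqref{eq:mom}, their fourth moments are bounded and their covariance $\Omega_q$ satisfies $\|\Omega_q-\Omega\|_{\rm tr}\le C/q$.

We now use Lindeberg's method. Let $B\subset\R^{K+K^2}$ be a Borel set and $\eta\in(0,1]$. Mollification gives a function $\pi$ between the indicators of $B$ and of its $\eta$-neighbourhood, whose derivatives of order $i\le3$ are bounded by $C\eta^{-i}$. Since $F$ is quadratic, the derivatives of $\pi\circ F$ of order at most three at $v$ are bounded by $C\eta^{-3}(1+\|v\|)^3$. The remainder in the second order Taylor expansion of $\pi\circ F$ at $v$ with increment $z$ is hence at most
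$$
C\eta^{-3}(1+\|v\|)^3\|z\|^3 .
$$
For $\|z\|\le1$ this is Taylor's theorem, and for $\|z\|>1$ each term can be bounded separately. Replace the $KJ$ independent summands one at a time by Gaussian vectors with the same covariance. The first and second order terms cancel, and all intermediate sums have bounded fourth moments. The total change in $\E\,\pi\circ F$ is therefore at most $C\eta^{-3}J^{-1/2}$. With $\eta=N^{-1/16}$, this step costs $CN^{-1/16}$ in Prokhorov distance.

Finally, $\|\Omega_q^{1/2}-\Omega^{1/2}\|_{\rm HS}^2\le\|\Omega_q-\Omega\|_{\rm tr}$ by the inequality of \citet{ps}. Gaussian vectors with these two covariances can thus be coupled with mean square distance at most $C/q$. This last step costs $CN^{-1/8}$.
\end{proof}

\begin{lemma}\label{lem:expand}
Let $\bar f_i$ and $z_i$ be the means of $f_t$ and of $u_t-\theta$ over $I_i$. Uniformly on $\cP$,
\begin{equation}\label{eq:expand}
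(H_n)_{ij}=\rho+\bar f_i+\bar f_j+\ip{z_i}{z_j}+\OP\big(\sqrt\rho/n+n^{-3/2}\big).
\end{equation}
Moreover, $\sqrt{\dcor_n}=\sqrt\rho+\OP(n^{-1/2})$, $\|f_0\|_{L_p}\le C\sqrt\rho$, $\nu\le C$ and $s_n\le C\bar s_n$.
\end{lemma}

\begin{proof}
Write $\phi_t=\phi(X_t)$ and $\psi_t=\psi(Y_t)$. Put $u^X_t=\phi_t\otimes\phi_t$ and $\theta^X=\E u_t^X$, and define $u_t^Y$ and $\theta^Y$ likewise. Our scaling means that $\|\theta^X\|=\|\theta^Y\|=1$, and
\begin{equation}\label{eq:f}
f_t=\ip\theta{u_t-\theta}-\frac\rho2\big\{\ip{\theta^X}{u_t^X-\theta^X}+\ip{\theta^Y}{u^Y_t-\theta^Y}\big\}.
\end{equation}
Jensen's inequality gives $\|\phi(x)\|^2\le2\E d_{\mathcal X}(x,X)$. Hence the $p$-th moments of $\phi_t$, $\psi_t$, $u_t$, $u_t^X$ and $u_t^Y$ are at most $C$. The bounds on $\|f_0\|_{L_p}$, $\nu$ and $s_n$ now follow from \eqref{eq:f} and \eqref{eq:mom}. By \eqref{eq:mom}, all centred block means of these variables are $\OP(n^{-1/2})$.

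Let $\bar\phi$ and $\bar\psi$ be the overall means, and $\bar\phi_i$ and $\bar\psi_i$ the block means. We have $\hat a^X_{st}=-\ip{\phi_s-\bar\phi}{\phi_t-\bar\phi}$. The numerator of $(H_n)_{ij}$ divided by $N^2$ therefore equals $\ip{\hat u_i}{\hat u_j}$, where
$$
\hat u_i=\theta+z_i-\bar\phi\otimes\bar\psi_i-\bar\phi_i\otimes\bar\psi+\bar\phi\otimes\bar\psi=\theta+z_i+\OP(1/n).
$$
Consequently,
$$
\ip{\hat u_i}{\hat u_j}=\rho+\ip\theta{z_i+z_j}+\ip{z_i}{z_j}+\OP\big(\sqrt\rho/n+n^{-3/2}\big).
$$
Apply the same computation to $(X,X)$ and $(Y,Y)$. It shows that $N^2$ divided by the denominator of $(H_n)_{ij}$ equals $1-(w_i+w_j)/2+\OP(1/n)$, where $w_i=\OP(n^{-1/2})$ is the block mean of the term in braces in \eqref{eq:f}. Multiplying the two expansions and using $\rho\le1$ gives \eqref{eq:expand}.

In the same way, the square root of the empirical distance covariance is $\|K^{-1}\sum_i\hat u_i\|=\sqrt\rho+\OP(n^{-1/2})$, and both empirical distance variances are $1+\OP(n^{-1/2})$. This gives the claim on $\dcor_n$.
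\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:dcor} and \ref{thm:all}]
Apply Lemma~\ref{lem:coupling} to $V_t=(f_t/\|f_0\|_{L_p},\,u_t-\theta)$, with first component $0$ if $f_0=0$ almost surely. By the theorem of \citet{strassen}, laws at Prokhorov distance less than $\eta$ admit a coupling in which the distance exceeds $\eta$ with probability at most $\eta$. Together with \eqref{eq:expand}, this gives on an enlarged probability space a matrix $H$ with the law \eqref{eq:model} such that
\begin{equation}\label{eq:couple}
H_n=H+\OP(\epsilon_n),\qquad
\epsilon_n=n^{-1/16}\Big(\frac{\|f_0\|_{L_p}}{\sqrt n}+\frac1n\Big)+\frac{\sqrt\rho}n .
\end{equation}
Its parameters are $\sigma=\tau/(2\sqrt n)$ and $\kappa=\nu/n$, so that $s_n/2\le\sigma+\kappa\le s_n$. By the Lipschitz property, $L_n=L(H)+\OP(\epsilon_n)$ and $U_n=U(H)+\OP(\epsilon_n)$.

On $\cP_0$, each of $\|f_0\|_{L_p}/\sqrt n$, $\rho/\sqrt n$ and $1/n$ is at most $Ms_n$. Hence also
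$$
\frac{\sqrt\rho}n=n^{-1/4}\Big(\frac\rho{\sqrt n}\cdot\frac1n\Big)^{1/2}\le Mn^{-1/4}s_n,
$$
and so $\epsilon_n\le Cn^{-1/16}(\sigma+\kappa)$. Part (a) of Theorem~\ref{thm:dcor} now follows from Lemma~\ref{lem:margin}. Part (b) follows from Markov's inequality, since $\E|L(H)-\rho|+\E|U(H)-\rho|\le C_\alpha(\sigma+\kappa)$ by \eqref{eq:oracle}. If $\sqrt n\,\tau\to\infty$, then $\kappa/\sigma\to0$. By \eqref{eq:oracle}, $(L_n,U_n)$ then differs from $(L^\circ,U^\circ)$ by $o_\P(\sigma)$, which is part (c).

On $\cP$, Lemma~\ref{lem:expand} gives $\epsilon_n\le Cn^{-1/16}\bar s_n$ and $\sigma+\kappa\le C\bar s_n$. Hence $|L_n-\rho|+|U_n-\rho|=\OP(\bar s_n)$. By the same lemma, $n^{1/20}\delta_n$ and $\bar s_n$ differ by $\OP(1/n)$. Both are at least $1/n$, so their ratio and its reciprocal are $\OP(1)$. It follows that $|L_n-L(H)|+|U_n-U(H)|\le\delta_n$ with probability tending to one uniformly on $\cP$. Theorem~\ref{thm:all} is now a consequence of \eqref{eq:cover}.
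\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hilbert}]
Here \eqref{eq:expand} holds with no remainder. Thus \eqref{eq:couple} holds without the term $\sqrt\rho/n$, which was the only reason to bound $\rho$ by $M\tau$. The rest of the proof of Theorem~\ref{thm:dcor} is unchanged.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:null}]
If $\rho=0$, then $f=0$, so the matrix $H$ in \eqref{eq:couple} has $b=0$ and $\kappa\ge1/(Mn)$. The identities \eqref{eq:split} and the bound \eqref{eq:ball} also hold with infinitely many coordinates. Computed from $H$, the numerator of $T_n(0)$ is thus $\sqrt2\,|d|\,g$ and its denominator is $2|d|\chi_m/\sqrt m$, where $g$ and $\chi_m$ are independent and $\E|d|^2=2\kappa^2$. By \eqref{eq:ball}, the denominator divided by $\kappa$ is bounded away from zero in probability. Passing from $H$ to $H_n$ changes both terms by $o_\P(\kappa)$, which proves the claim.
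\end{proof}

\end{document}
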